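\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Exp}{E}
\DeclareMathOperator{\pf}{pf}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sU}{{\square}}
\newcommand{\sO}{{\boxslash}}
\newcommand{\sS}{{\boxbslash}}
\newcommand{\sUU}{{\boxdot}}
\newcommand{\su}{{\boxtimes}}
\newcommand{\sg}{{\circledast}}

\begin{document}

\title{\bf Increasing subsequences and trace moments without tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baik and Rains showed that, for each of five symmetry types, the
permutations with no long increasing subsequence are counted by a moment of
the trace on a compact group. We give a short proof of all five cases that
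uses no tableaux, symmetric functions or irreducible characters. The
rearrangement inequality gives bases for the unitary, orthogonal and
symplectic invariants, and so settles three cases. The two hyperoctahedral
cases follow by taking the trace of a reversal that permutes these bases.
\end{abstract}

\section*{Introduction}

Write $L(\pi)$ for the length of the longest increasing subsequence of a
permutation $\pi$, and $\iota$ for the order-reversing permutation. Two
formulae of Rains \cite{Rains} read
\begin{align}
\#\{\pi\in S_{2n}: L(\pi)\le k\}
 &=\Exp_{U\in U(k)}|\Tr(U)|^{4n},\label{eq:dim}\\
\#\{\pi\in S_{2n}: L(\pi)\le k,\ \pi=\iota\pi\iota\}
 &=\Exp_{U\in U(k)}|\Tr(U^2)|^{2n}.\label{eq:trace}
\end{align}
The first integral is the dimension of a space of invariant tensors. The
second is the trace, on that same space, of the operator reversing the order
of the tensor factors. The permutations in \eqref{eq:dim} index a basis of
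the space, and the reversal acts on this basis by $\pi\mapsto\iota\pi\iota$.
So the basis that proves the first formula also proves the second. We use
this observation to simplify the proof of the main theorem of Baik and Rains
\cite[Theorem 1.2]{BR}.

\medskip\noindent{\bf Guide to main results}

That theorem, restated below as Theorem \ref{thm:main}, covers permutations,
two kinds of involution, signed permutations and signed involutions. The
first three cases go back to \cite{Rains}, and have a second proof by
invariant theory in \cite[Section 8]{BR}. For the last two, the proof in
\cite{BR} passes through the Robinson--Schensted correspondence,
Sch\"utzenberger's evacuation, the bijection between self-dual and domino
tableaux, and the Stanton--White correspondence. The later lattice path
treatment \cite{FR} also relies on tableau bijections. Baik and Rains ask
for a more uniform proof, and point out that their invariant-theoretic
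argument has no evident extension to the two signed cases.

No extension is needed. The signed cases can be read off from the unitary
and orthogonal bases by a trace computation (Theorem \ref{thm:reversal}),
which makes all four correspondences unnecessary. This step appears to be
new. The bases themselves (Theorem \ref{thm:basis}) are those of \cite{BR};
we prove them for the three groups at once, using a single weight on
matchings. The first fundamental theorem of invariant theory is also proved
here (Lemma \ref{lem:span}). Beyond linear algebra and elementary
probability, we quote only Wick's formula for Gaussian moments and Weyl's
eigenvalue densities for $U(k)$ and $SO(2l+1)$. The companion formulae for
an odd bound \cite[Theorem 1.3]{BR} come out of the same proof.

\medskip\noindent{\bf Outline}

Section \ref{sec:types} states the theorem and two elementary facts about
matchings. Section \ref{sec:inv} constructs the bases and proves three of
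the cases. Section \ref{sec:squares} finds the distribution of $\Tr(U^2)$,
and Section \ref{sec:central} proves the other two cases. The sources of
individual steps are given in remarks following the proofs.

\medskip\noindent{\bf Notation}

We write $[N]=\{1,\dots,N\}$ and $\iota(x)=N+1-x$, where $N$ is determined
by the context. The standard basis of $\C^k$ is $e_1,\dots,e_k$.
Expectation under the Haar probability measure of $G$ is denoted by
$\Exp_{U\in G}$. The group $U(0)$ is trivial, and its element has trace $0$.

\section{Symmetry types and matchings}\label{sec:types}

The five ensembles are
\begin{align*}
S^\sU_n&=S_n,\\
S^\sO_n&=\{\pi\in S_{2n}:\pi=\pi^{-1},\ \pi(x)\ne x\text{ for all }x\},\\
S^\sS_n&=\{\pi\in S_{2n}:\pi=\iota\pi^{-1}\iota,\
          \pi(x)\ne\iota(x)\text{ for all }x\},\\
S^\sUU_n&=\{\pi\in S_{2n}:\pi=\iota\pi\iota\},\\
S^\su_n&=S^\sO_{2n}\cap S^\sS_{2n}.
\end{align*}
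For any of these types $\sg$, let $f^\sg_{n,k}$ count the $\pi\in S^\sg_n$
with $L(\pi)\le k$. Put
$J=\left(\begin{smallmatrix}0&-I_l\\ I_l&0\end{smallmatrix}\right)$, and
define two commuting involutions of $U(2l)$ by
\[
\alpha(U)=(U^t)^{-1}=\overline U,\qquad
\beta(U)=-J(U^t)^{-1}J=J\overline UJ^{-1}.
\]
Let $U^\sU(2l)=U(2l)$, and let $U^\sO(2l)$, $U^\sS(2l)$, $U^\sUU(2l)$,
$U^\su(2l)$ be the subgroups fixed by $\alpha$, by $\beta$, by
$\alpha\beta$, and by both $\alpha$ and $\beta$, respectively.

\begin{thm}[Baik--Rains]\label{thm:main}
For each type $\sg$ and all $n\ge0$, $l\ge1$,
\[
f^\sg_{n,2l}=\Exp_{U\in U^\sg(2l)}|\Tr(U)|^{2n}.
\]
\end{thm}

The groups fixed by $\alpha$ and by $\beta$ are $O(2l)$ and $Sp(2l)$. The
group $U^\sUU(2l)$ is the centralizer of $J$, so it is $U(l)\times U(l)$
acting on the two eigenspaces of $J$. Complex conjugation exchanges these
eigenspaces, so in conjugate bases $U^\su(2l)$ consists of the pairs
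$(U,\overline U)$. The theorem is therefore the case $k=2l$ of the
following identities, which we prove for all $k,l\ge1$:
\begin{align}
f^\sU_{n,k}&=\Exp_{U\in U(k)}|\Tr(U)|^{2n},\label{eq:U}\\
f^\sO_{n,k}&=\Exp_{U\in O(k)}|\Tr(U)|^{2n},\label{eq:O}\\
f^\sS_{n,2l}&=\Exp_{U\in Sp(2l)}|\Tr(U)|^{2n},\label{eq:S}\\
f^\sUU_{n,k}&=\Exp_{(U_1,U_2)\in U(\lceil k/2\rceil)\times
   U(\lfloor k/2\rfloor)}|\Tr(U_1)+\Tr(U_2)|^{2n},\label{eq:UU}\\
f^\su_{n,2l}&=\Exp_{U\in U(l)}(2\Re\Tr(U))^{2n}.\label{eq:u}
\end{align}

A \emph{matching} is an involution without fixed points. An \emph{arc} of
an involution $\tau$ is a pair $(a,b)$ with $a<b=\tau(a)$. A set of arcs
$(a_1,b_1),\dots,(a_r,b_r)$, listed so that $a_1<\dots<a_r$, is
\emph{increasing} if $b_1<\dots<b_r$ and \emph{nested} if $b_1>\dots>b_r$.

\begin{lem}\label{lem:arcs}
\begin{itemize}
\item[\rm(a)] If $\tau$ is a matching, then $L(\tau)$ is the size of its
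largest increasing set of arcs.
\item[\rm(b)] If $\tau$ is an involution whose largest nested set has $r$
arcs, then $L(\tau\iota)$ is $2r$ or $2r+1$. It is $2r$ if $\tau$ is a
matching.
\end{itemize}
\end{lem}

\begin{proof}
(a) An increasing set of arcs is an increasing subsequence. Conversely, if
$x<x'$ and $y<y'$, then $\min(x,y)<\min(x',y')$ and $\max(x,y)<\max(x',y')$.
So folding an increasing subsequence across the diagonal gives an
increasing set of arcs of the same size.

(b) The number $L(\tau\iota)$ is the length of the longest decreasing
subsequence of $\tau$. Such a subsequence has at most $r$ points above the
diagonal, at most $r$ below it, and at most one on it. On the other hand,
$\tau$ is decreasing on the $2r$ endpoints of $r$ nested arcs.
\end{proof}

The map $\tau\mapsto\tau\iota$ is a bijection from the matchings of $[2n]$
to $S^\sS_n$. By (b), $L$ is even on $S^\sS_n$ and on $S^\su_n$, so
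$f^\sg_{n,2l+1}=f^\sg_{n,2l}$ for these two types. Thus the identities
above also give \cite[Theorem 1.3]{BR}.

Define the \emph{weight} of a matching by
\begin{equation}\label{eq:w}
w(\tau)=\sum_{\text{arcs }(a,b)}ab=\frac12\sum_x x\,\tau(x).
\end{equation}

\begin{lem}\label{lem:weight}
Choose some disjoint sets of arcs of a matching $\tau$, and form a matching
$\sigma\ne\tau$ by pairing the endpoints anew within each set.
\begin{itemize}
\item[\rm(a)] If the sets are increasing, and each left endpoint of $\tau$
is paired with a right endpoint of $\tau$, then $w(\sigma)<w(\tau)$.
\item[\rm(b)] If the sets are nested, then $w(\sigma)>w(\tau)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $x_1<\dots<x_r$ and $y_1<\dots<y_r$. Exchanging two inverted values of
$\rho\in S_r$ strictly increases $\sum_i x_iy_{\rho(i)}$. So this sum is
largest only for the identity, and smallest only for the reversal. For (a),
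apply this to the left and right endpoints of each set, and use the first
sum in \eqref{eq:w}. For (b), note that $\tau$ reverses the order of all
the endpoints of each set, and use the second sum.
\end{proof}

\section{Invariants and chains of arcs}\label{sec:inv}

Let $G\subset U(k)$ be one of the groups in the following table. The table
gives a form $B$ on $\C^k$ preserved by $G$, the meaning of the word
\emph{chain}, a number $d$, and a sign $\epsilon$.
\[
\begin{array}{l|c|c|c|c}
G&B(u,v)&\text{chain}&d&\epsilon\\ \hline
U(k)&u^t\overline v&\text{increasing set of arcs}&k&+1\\
O(k)&u^tv&\text{increasing set of arcs}&k&+1\\
Sp(2l),\ k=2l&u^tJv&\text{nested set of arcs}&l&-1
\end{array}
\]

Let $W$ be the space of complex functions $F(v_1,\dots,v_{2n})$ of $2n$
vectors in $\C^k$ that are linear in each argument, except that for $U(k)$
they are conjugate-linear in the last $n$. We give $W$ the standard
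Hermitian inner product in the coordinates $F(e_{i_1},\dots,e_{i_{2n}})$.
For a $k\times k$ matrix $X$, set
\[
(R(X)F)(v_1,\dots,v_{2n})=F(Xv_1,\dots,Xv_{2n}).
\]
In coordinates, $R(X)$ is the Kronecker product of $2n$ copies of $X^t$, the
last $n$ being conjugated for $U(k)$. The operator $\Exp_{U\in G}R(U)$ is a
projection onto the space $W^G$ of $G$-invariant functions. Since $\Tr(U)$
is real on $O(k)$ and $Sp(2l)$, taking traces gives, in all three cases,
\begin{equation}\label{eq:dimW}
\dim W^G=\Exp_{U\in G}|\Tr(U)|^{2n}.
\end{equation}

Each matching $\tau$ of $[2n]$ defines an invariant
\[
T_\tau(v_1,\dots,v_{2n})=\prod_{\text{arcs }(a,b)}B(v_a,v_b).
\]
For $U(k)$ we allow only the matchings whose arcs are $(x,n+\pi(x))$,
$x\in[n]$, for some $\pi\in S_n$, and we then also write $T_\pi$ for
$T_\tau$.

\begin{lem}\label{lem:span}
The $T_\tau$ span $W^G$.
\end{lem}

\begin{proof}
Let $X$ be a $k\times k$ matrix of independent standard Gaussian variables,
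complex for $U(k)$ and real for $O(k)$. For $Sp(2l)$ take instead
\[
X=\begin{pmatrix}Y&-\overline Z\\ Z&\overline Y\end{pmatrix}
 =J\overline XJ^{-1},
\]
where $Y$ and $Z$ have independent standard complex Gaussian entries. For
$O(k)$ and $Sp(2l)$ the covariances are
\[
\Exp\,(Xu)_i(Xv)_j=B(e_i,e_j)B(u,v).
\]
For $U(k)$ this holds with $(Xv)_j$ conjugated, and the unconjugated
covariance is $0$. Wick's formula says that
$\Exp\,\xi_1\cdots\xi_{2n}=\sum_\tau\prod_{(a,b)}\Exp\,\xi_a\xi_b$ for
centered jointly Gaussian variables, the sum being over all matchings of
$[2n]$ and the product over arcs. Expanding $F(Xv_1,\dots,Xv_{2n})$ in the
coordinates of the vectors $Xv_a$, we obtain
\begin{equation}\label{eq:wick}
\Exp R(X)F=\sum_\tau\langle F,T_\tau\rangle\,T_\tau .
\end{equation}

Almost surely $X$ is invertible, and so has a unique factorization $X=UP$
with $U$ unitary and $P$ positive definite. By uniqueness, the relation
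$X=\overline X$ or $X=J\overline XJ^{-1}$ passes to $U$, so $U\in G$. If
$0\ne F\in W^G$, then $R(X)F=R(P)F$. The operator $R(P)$ is a Kronecker
product of positive definite matrices, so $\langle R(X)F,F\rangle>0$ almost
surely. By \eqref{eq:wick}, $F$ cannot be orthogonal to every $T_\tau$.
\end{proof}

\begin{rem}
This is the first fundamental theorem of invariant theory
\cite{Brauer,Weyl}. Comparing Gaussian and Haar averages is a familiar
device, for which we claim no originality. Other proofs by averaging are in
\cite{Dahlqvist} and \cite[Appendix A]{KMW}.
\end{rem}

Call a matching \emph{reduced} if it has no chain of $d+1$ arcs.

\begin{thm}\label{thm:basis}
The $T_\tau$ with $\tau$ reduced form a basis of $W^G$.
\end{thm}

\begin{proof}
Suppose that $\tau$ has a chain $(a_0,b_0),\dots,(a_d,b_d)$, with set of
endpoints $C$. The matrix $(B(v_x,v_y))$ has rank at most $k$, so
\begin{align*}
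\det\bigl(B(v_{a_i},v_{b_j})\bigr)_{0\le i,j\le k}&=0
  &&\text{for $U(k)$ and $O(k)$},\\
\pf\bigl(B(v_x,v_y)\bigr)_{x,y\in C}&=0&&\text{for $Sp(2l)$}.
\end{align*}
Expand this relation and multiply it by the factors of $T_\tau$ that come
from the other arcs. The result is $T_\tau=\sum\pm T_\sigma$, where every
$\sigma$ satisfies $\epsilon w(\sigma)<\epsilon w(\tau)$. This inequality is
Lemma \ref{lem:weight}(a) for the determinant and Lemma \ref{lem:weight}(b)
for the pfaffian. By induction on $\epsilon w$ and Lemma \ref{lem:span}, the
$T_\tau$ with $\tau$ reduced span $W^G$.

Now let $\tau$ be reduced. Color each arc, and its endpoints, by the size
$c\in[d]$ of the largest chain in which that arc is listed last. Two arcs of
the same color cannot form a chain. So each color class is nested for $U(k)$
and $O(k)$, and increasing for $Sp(2l)$. Define
$v^\tau=(v_1,\dots,v_{2n})$ by setting, for each arc $(a,b)$ of color $c$,
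\[
v_a=v_b=e_c\quad\text{for $U(k)$ and $O(k)$},\qquad
v_a=e_c,\ v_b=e_{l+c}\quad\text{for $Sp(2l)$}.
\]
Then $T_\tau(v^\tau)=\pm1$. If $T_\sigma(v^\tau)\ne0$, then $\sigma$ pairs
only points of equal color, and for $Sp(2l)$ it pairs left endpoints of
$\tau$ with right endpoints. Lemma \ref{lem:weight}, with the roles of (a)
and (b) now exchanged, gives $\sigma=\tau$ or
$\epsilon w(\sigma)>\epsilon w(\tau)$.

Given a nontrivial linear combination indexed by reduced matchings, choose
$\tau$ maximizing $\epsilon w$ among those that occur. Only the term
$T_\tau$ survives at $v^\tau$, so the combination is not zero.
\end{proof}

\begin{proof}[Proof of \eqref{eq:U}, \eqref{eq:O} and \eqref{eq:S}]
The number of reduced matchings is $f^\sU_{n,k}$ for $U(k)$ by definition,
$f^\sO_{n,k}$ for $O(k)$ by Lemma \ref{lem:arcs}(a), and $f^\sS_{n,2l}$ for
$Sp(2l)$ by Lemma \ref{lem:arcs}(b). By Theorem \ref{thm:basis}, this number
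is the dimension \eqref{eq:dimW}.
\end{proof}

\begin{rem}
Up to a reversal for $U(k)$, Theorem \ref{thm:basis} is the multilinear case
of \cite[Theorems 8.2, 8.5, 8.7]{BR}. The plan of reduction followed by
triangularity, and the coloring, are taken from there; the weight $w$
replaces the inversion counts on permutations and words. Sturmfels and
Sullivant \cite{SS} treat minors, symmetric minors and pfaffians in parallel
by partitioning a poset in a similar way.
\end{rem}

\section{Squares of random matrices}\label{sec:squares}

\begin{lem}\label{lem:squares}
Let all matrices be Haar distributed.
\begin{itemize}
\item[\rm(a)] For $U\in U(k)$, $\Tr(U^2)$ has the distribution of
$\Tr(U_1)+\Tr(U_2)$, with $U_1\in U(\lceil k/2\rceil)$ and
$U_2\in U(\lfloor k/2\rfloor)$ independent.
\item[\rm(b)] For $U\in O(2l+1)$, $\Tr(U^2)$ has the distribution of
$1+2\Re\Tr(U_1)$, with $U_1\in U(l)$.
\end{itemize}
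\end{lem}

\begin{proof}
Since $O(2l+1)=\{\pm I\}\times SO(2l+1)$, we may use $SO(2l+1)$ in (b).
Write the eigenvalues as $e^{i\theta_1},\dots,e^{i\theta_k}$ for $U(k)$, and
as $1,e^{\pm i\theta_1},\dots,e^{\pm i\theta_l}$ for $SO(2l+1)$. By Weyl's
formula \cite[Chapter VII]{Weyl}, the $r$ angles have density
$|\det(\phi_a(\theta_j))|^2/r!$ with respect to $\prod_j d\theta_j/2\pi$ on
$[0,2\pi]^r$, where
\begin{align*}
\phi_a(\theta)&=e^{ia\theta},&a&=0,1,\dots,k-1,&&\text{for }U(k),\\
\phi_a(\theta)&=\sqrt2\sin a\theta,
 &a&=\tfrac12,\tfrac32,\dots,l-\tfrac12,&&\text{for }SO(2l+1).
\end{align*}
For a continuous $2\pi$-periodic function $g$, expanding the determinant and
its conjugate gives
\begin{equation}\label{eq:gram}
\Exp\prod_jg(\theta_j)
=\det\Bigl(\int_0^{2\pi}g\,\phi_a\overline{\phi_b}\,
   \frac{d\theta}{2\pi}\Bigr)_{a,b}.
\end{equation}
Put $g_j=\int_0^{2\pi}g(\theta)e^{ij\theta}\,d\theta/2\pi$. For $U(k)$, the
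right side of \eqref{eq:gram} is $D_k(g):=\det(g_{a-b})_{0\le a,b<k}$. We
take $g(\theta)=h(2\theta)$, so that $g_{2j}=h_j$ and $g_{2j+1}=0$.

(a) Separating the even indices from the odd ones gives
\[
D_k(g)=D_{\lceil k/2\rceil}(h)\,D_{\lfloor k/2\rfloor}(h).
\]
With $h(\theta)=\exp(is\cos\theta+it\sin\theta)$ and $s,t$ real, this says
that the two random variables have the same characteristic function.

(b) Take $h(\theta)=\exp(2is\cos\theta)$. Since $g$ is even, the entries in
\eqref{eq:gram} are $g_{a-b}-g_{a+b}$. Replacing $\phi_a$ by
$\phi_{-a}=-\phi_a$ does not change the density, so we may use the indices
$\frac12,-\frac32,\frac52,-\frac72,\dots$ instead. These are $l$ consecutive
elements of $\frac12+2\Z$. Now $a+b$ is always odd, so the entries are
$h_{(a-b)/2}$ and the determinant is $D_l(h)$. Hence $\Tr(U^2)-1$ and
$2\Re\Tr(U_1)$ have the same characteristic function.
\end{proof}

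\begin{rem}
Both statements are special cases of Rains's results on power maps
\cite{RainsPower}. The splitting of the Toeplitz determinant in (a) appears
in \cite[Section VII]{TW}.
\end{rem}

\section{Central symmetry}\label{sec:central}

Let $\tilde f_{m,k}$ count the matchings $\pi$ of $[2m]$ with
$\pi=\iota\pi\iota$ and $L(\pi)\le k$. In contrast to type $\su$, points
with $\pi(x)=\iota(x)$ are allowed.

\begin{thm}\label{thm:reversal}
For all $m,n\ge0$ and $k\ge1$,
\[
f^\sUU_{n,k}=\Exp_{U\in U(k)}|\Tr(U^2)|^{2n},\qquad
\tilde f_{m,k}=\Exp_{U\in O(k)}\bigl(\Tr(U^2)\bigr)^m .
\]
\end{thm}

\begin{proof}
For $G=U(k)$, take $W$ with $4n$ arguments, and let $\Theta$ be the operator
on $W$ that reverses the order of the first $2n$ arguments and of the last
$2n$. For $G=O(k)$, take $W$ with $2m$ arguments, and let $\Theta$ reverse
them all. In both cases $\Theta T_\pi=T_{\iota\pi\iota}$. Since
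$L(\iota\pi\iota)=L(\pi)$, the operator $\Theta$ permutes the basis of
Theorem \ref{thm:basis}. Its trace on $W^G$ is therefore the number of basis
elements it fixes, namely $f^\sUU_{n,k}$ or $\tilde f_{m,k}$.

Since $\Exp_{U\in G}R(U)$ projects onto $W^G$, the same trace equals
$\Exp_{U\in G}\Tr(\Theta R(U))$. Now $\Theta$ exchanges the tensor factors
of $W$ in pairs, and the exchange of two factors composed with $A\otimes A$
has trace $\sum_{i,j}A_{ij}A_{ji}=\Tr(A^2)$. So each pair of linear
arguments contributes a factor $\Tr(U^2)$, and each pair of
conjugate-linear arguments contributes its conjugate.
\end{proof}

\begin{rem}
The first formula is \eqref{eq:trace}, which Rains \cite{Rains} obtained by
tableau methods. Counting symmetric objects by a trace on a permuted basis
is a known principle. Stembridge \cite{Stembridge} applies it to canonical
bases and self-evacuating tableaux, and Rubey and Westbury \cite{RW} to
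rotations of matchings and symplectic invariants.
\end{rem}

\begin{proof}[Proof of \eqref{eq:UU} and \eqref{eq:u}]
Theorem \ref{thm:reversal} and Lemma \ref{lem:squares}(a) give
\eqref{eq:UU} at once.

For \eqref{eq:u}, let $\pi$ be a matching of $[2m]$ that commutes with
$\iota$. Among the $m$ pairs $\{x,\iota(x)\}$, delete those on which
$\pi=\iota$, and renumber the remaining points in order. The group generated
by $\pi$ and $\iota$ has orbits of size $4$ on these points, so what is left
is an element $\pi'$ of $S^\su_j$ for some $j$. Conversely, any
$\pi'\in S^\su_j$ and any choice of $2j$ surviving pairs determine exactly
one $\pi$.

The deleted points are the fixed points of the involution $\pi\iota$, so
$\pi\iota$ and $\pi'\iota$ have the same arcs up to renumbering. By Lemma
\ref{lem:arcs}(b), there is an $r$ with $L(\pi')=2r$ and
$L(\pi)\in\{2r,2r+1\}$. Thus $L(\pi)\le2l+1$ if and only if
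$L(\pi')\le2l$. Theorem \ref{thm:reversal} and Lemma \ref{lem:squares}(b)
now give
\begin{align*}
\sum_j\binom m{2j}f^\su_{j,2l}=\tilde f_{m,2l+1}
&=\Exp_{U\in U(l)}(1+2\Re\Tr(U))^m\\
&=\sum_j\binom m{2j}\Exp_{U\in U(l)}(2\Re\Tr(U))^{2j},
\end{align*}
where the odd moments vanish by the symmetry $U\mapsto-U$. Taking $m=2n$,
we obtain \eqref{eq:u} by induction on $n$. This completes the proof of
Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
The observation that points with $\pi(x)=\iota(x)$ do not affect an odd
bound is also the idea behind \cite[Lemma 4.1]{BR}.
\end{rem}

\end{document}
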